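\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\mJ}{{\mathcal J}}
\newcommand{\mR}{{\mathcal R}}
\newcommand{\mS}{{\mathcal S}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bE}{{\mathbb E}}

\begin{document}

\title[Unbounded delay in FIFO networks]{Unbounded delay in lightly loaded FIFO networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study networks of first-in, first-out queues in which packets have Poisson arrivals, fixed routes and deterministic service times. These networks are stable whenever they are subcritical. In slotted time, they are the simplest instance of the Proportional Scheduler. Their delays are usually estimated by Kelly's product form, which is linear in the length of the route and does not depend on the size of the network.

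We show that no bound of this kind holds in general. For every $\rho>0$, there are constants $d$ and $\gamma>0$, and arbitrarily large feedforward networks with loads at most $\rho$ and routes of length at most $d$, in which a route consisting of one queue has mean delay at least $N^\gamma$. Here $N$ is the number of queues. The result holds both in slotted time and in continuous time.
\end{abstract}

\maketitle

\section{Introduction}

Bramson, D'Auria and Walton \cite{BDW} proved that the Proportional Scheduler is maximally stable for multihop switched networks of first-in, first-out (FIFO) queues. Much of their case for the policy concerns large networks. It keeps one queue per link and needs no information on routes. On a line of queues, its delay is linear in the length of the line, whereas the delay of BackPressure can be quadratic. Their theorem leaves open whether delays scale well on general networks.

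The question already arises when no scheduling constraint links different queues. The Proportional Scheduler then serves every nonempty queue in every slot, and one obtains the classical model of FIFO packet routing. Suppose that arrivals are Poisson and that queue $j$ has load $a_j<1$. If the unit service times are replaced by independent exponential times, Kelly's theorem \cite{Kelly} gives the mean delay on a route $r$ as
\begin{equation}\label{eq:kelly}
\sum_{j\in r}\frac1{1-a_j}.
\end{equation}
Deterministic service is less variable than exponential service. One therefore expects \eqref{eq:kelly} to bound the true delay, at least up to a constant factor and when the load is light.

We show that this fails in a strong form. \emph{The mean delay on a route is not bounded by any function of the maximum load and the maximum route length.} It can grow like a power of the number of queues, at any fixed positive load, in a network without cycles.

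The construction has three parts. The first rests on a property of deterministic servers: one packet can push many others back in time without being delayed itself. We use it to turn a rare coincidence of arrivals into a short burst of traffic. The second part is a network that copies such a burst onto a fresh stream of twice the rate, while suppressing smaller fluctuations. After repeated copying, the burst is present at polynomially many queues at once, although its probability has hardly changed. The third part trades the rate of the stream for the size of the burst. It produces queues of length at least of order $T^{0.9}$, lasting for a comparable time, from coincidences that occur at rate about $T^{-1.52}$. Each packet takes part in only a bounded number of these steps.

\subsection{Relevant Literature}

\emph{A. Product Form and Stability:}
Formula \eqref{eq:kelly} comes from quasi-reversibility \cite{Kelly}. Walton \cite{Walton} extended it to Store-Forward networks and proposed the result as a delay estimate for the Proportional Scheduler. Stability of FIFO networks of Kelly type with general service times is due to Bramson \cite{Bramson}, whose entropy argument was extended in \cite{BDW}. These stability proofs treat one network at a time.

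\emph{B. Constant versus Exponential Service:}
Stamoulis and Tsitsiklis \cite{ST} bounded the average delay with constant service by that with exponential service, for layered networks with Markovian routing. Harchol-Balter and Wolfe \cite{HW95} removed the layering assumption, and Mitzenmacher \cite{Mitz} obtained comparisons on rooted trees. The comparison had been conjectured for all networks, but Harchol-Balter and Wolfe \cite{HW94,HW95} found a network in which it is reversed. That example leaves open whether a weaker bound holds. In the networking literature, a related belief is the negligible jitter conjecture \cite{BPR}. Roughly, it states that traffic which enters a FIFO network no burstier than Poisson traffic remains so. Theorem \ref{thm:main} rules out any form of this principle that would bound mean queue lengths over all networks.

\emph{C. Worst-Case Arrivals:}
FIFO can be unstable at arbitrarily low loads when an adversary controls the arrivals \cite{BGL,Andrews}. The results closest to ours are those of Charny and Le Boudec \cite{CL} and Bennett et al.\ \cite{Bennett}. They showed that worst-case FIFO delay can be arbitrarily large at a fixed load and a fixed hop count. Their hierarchical construction, in which bursts are used to build larger bursts, is the ancestor of Subsection \ref{sec:amp}. It requires many sources to act at coordinated times. For independent Poisson sources, such coordination is far too unlikely to affect a mean. The main work of this paper is to have the network produce the coordination itself.

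\emph{D. Restoration of Signals:}
The idea of carrying a signal on a large bundle of unreliable lines, and restoring it at each stage with a threshold, goes back to von Neumann \cite{vN}. Subsection \ref{sec:double} implements it with queues.

\subsection{Organization}
Section \ref{sec:model} defines the models and states the main result, Theorem \ref{thm:main}. Section \ref{sec:compare} compares it with the product form theory and describes its scope; that section is not used in the proof. Section \ref{sec:proof} constructs the networks, with one proposition for each of the three parts above, and deduces the theorem. The proofs of the lemmas and of Proposition \ref{prop:seed} are in the appendix.

\section{FIFO Network Models and Main Result}\label{sec:model}

\subsection{Network Notation}
A network has a finite set $\mJ$ of single-server FIFO queues and a finite set $\mR$ of routes. A route is a sequence of distinct queues. Packets enter route $r$ at rate $a_r$, independently for different routes. The \emph{load} $a_j$ of queue $j$ is its service time multiplied by $\sum_{r\ni j}a_r$. We write $Q_j$ for the number of packets at $j$, including the one in service. A network is \emph{feedforward} if its queues can be ordered so that every route is increasing.

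\subsection{Slotted and Continuous Time}
We treat two models at once.
\begin{itemize}
\item[(S)] Packets enter at integer times, in independent Poisson numbers. Every service time is $1$. Packets that reach a queue simultaneously join it in the order of the indices of the queues they come from. New packets come last, in uniformly random order.
\item[(C)] Packets enter according to Poisson processes on the real line. Each queue has a deterministic service time, equal to $1$ or $1/100$. Ties are broken either as in (S) or uniformly at random.
\end{itemize}
Model (S) is the proportional switched network of \cite{BDW} with schedule set $\mS=\{0,1\}^{\mJ}$. Model (C) is the constant-service model of \cite{HW95}, restricted to two link speeds.

A FIFO queue with stationary ergodic input and load less than $1$ has a unique stationary regime, which is determined by the past input \cite{Loynes}. Applying this to one queue after another gives the stationary regime of a feedforward network with all $a_j<1$. We always work in this regime.

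\subsection{Main Result}

\begin{theorem}\label{thm:main}
Fix one of the models {\rm (S)} and {\rm (C)}, and let $\rho\in(0,1)$. There are $d<\infty$ and $\gamma>0$ with the following property. For arbitrarily large $N$, there is a feedforward network with $N$ queues such that

i) every load is at most $\rho$;

ii) every route contains at most $d$ queues;

iii) some route contains only one queue and has stationary mean delay at least $N^\gamma$.
\end{theorem}

\section{Comparison with Product Form Networks}\label{sec:compare}

\subsection{Exponential Servers}
Give the servers in Theorem \ref{thm:main} exponential service times with the same means, and let time be continuous. The mean delay on the route in iii) is then at most $1/(1-\rho)$. Thus removing all randomness from the service times can increase a mean delay by a power of the network size. In particular, the Proportional Scheduler satisfies no bound of the form \eqref{eq:kelly}, even with a prefactor that depends arbitrarily on $\rho$ and $d$.

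\subsection{Scope of the Theorem}
The theorem concerns the worst route, and gives no lower bound on the delay averaged over all packets. Since the load is fixed and the network grows, it does not contradict the conjecture in \cite{Walton}, which concerns a fixed network in heavy traffic. The constant $d$ that we obtain is very large, and $\gamma$ is very small.

In model (S), the proof uses the fixed order in which ties are broken, and we do not treat uniformly random ties there. In model (C), the proof makes no use of the tie-breaking order.

\section{Proof of the Delay Bound}\label{sec:proof}

\subsection{Local Time and Streams}\label{sec:local}
We describe our networks in terms of \emph{core queues}. Each has service time $1$ and an integer level, and levels strictly increase along routes. Between consecutive core queues, a route prescribes a \emph{shift} $h$: a packet that \emph{begins} service at local time $x$ reaches its next core queue at local time $x+h$. Shifts are integers in (S) and multiples of $1/100$ in (C). They may be negative, and are zero unless stated otherwise.

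Suppose that an integer $\bar h$ bounds the absolute values of the shifts and the differences of levels within any route. Let real time at level $l$ be local time plus $(\bar h+2)l$. At least one unit of real time then separates the end of a service from the next arrival. We fill this gap with a line of extra queues, having service time $1$ in (S) and $1/100$ in (C). We use a separate line for each pair of core queues, each shift and each stream. No packet waits in a line, because a line is fed by a single core queue. This gives a feedforward network in the sense of Section \ref{sec:model}. Its route lengths are bounded in terms of $\bar h$, and its size is at most a constant times the square of the number of core queues. From now on, time is local time, and \emph{slot} $t$ is $[t,t+1)$.

The core queues are arranged in \emph{banks}, each made of identical \emph{cells}. A bank is visited by at most two \emph{streams} of packets, whose packets are called \emph{controls} and \emph{probes} in that bank. We index the lines so that controls precede probes in the tie-breaking order of (S). A stream enters the network with Poisson arrivals, and its packets make independent random choices of cells, paths and shifts. By Poisson thinning, this amounts to finitely many fixed routes with independent Poisson arrivals. Since ties are broken without reference to later choices, the choices made at a bank are independent of everything upstream.

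The \emph{profile} of a stream at \emph{scale} $n$, at a given point of its journey, is $u(t)=n^{-1}\times{}$(number of its packets in slot $t$). We write $u(W)=\sum_{t\in W}u(t)$.

\subsection{Cells}\label{sec:cells}
A cell is either a single queue or a \emph{sweep cell}. Put $\varsigma=1$ in (S) and $\varsigma=0.99$ in (C). For an integer $J\equiv1 \pmod{99}$, put $J'=1+(J-1)/\varsigma$.

A sweep cell of \emph{span} $J$ is a rectangular array of queues whose rows are grouped into \emph{lanes} of $J'$ consecutive rows. Each lane is preceded by an entry queue, and levels increase in reading order. A probe chooses a column uniformly and passes down the whole column. A control chooses a lane uniformly. It passes through the entry queue and then along each row of the lane in turn, with shift $\varsigma$ between rows.

A packet \emph{exits} a cell when it begins its last service there. A cell is \emph{idle} at time $x$ if no packet is waiting in it or moving between its rows, and no service began in $(x-1,x]$.

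\begin{lemma}\label{lem:sweep}
Suppose that an idle sweep cell receives one control, in slot $t$, and some probes in distinct columns.

i) If no probe arrives in slot $t-1$ or $t$, the control exits in slot $t+J-1$. Probes arriving in slots $t+1,\dots,t+J-1$ exit in slot $t+J$, and all other probes exit in their arrival slots.

ii) If there is only one probe, and it arrives in slot $t-1$ or $t$, then it exits in its arrival slot or in slot $t+J$. The control exits in slot $t+J-1$ or $t+J$.
\end{lemma}

We call a control and a probe as in ii) a \emph{contact pair}.

The next notion limits the memory of a cell. A control in a sweep cell has \emph{weight} $J'$, and every other packet has weight $1$. Let $\ell(t)$ be the largest $\ell\ge0$ such that the weight arriving at the cell in slots $t-\ell,\dots,t$ is at least $\ell$. The \emph{episode at $t$} consists of these slots and the packets arriving in them. It can only grow when arrivals are added.

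We can also \emph{restart} at an integer time $t_0$. This means that we ignore earlier arrivals, and count the weight present at $t_0$, plus $2$, as arriving in slot $t_0-1$.

\begin{lemma}\label{lem:episode}
The episode at $t$ has weight $\ell(t)$, and the cell is idle just before its first slot. The same holds for restarted episodes that do not contain slot $t_0-1$.
\end{lemma}

In particular, what happens in slot $t$ is determined by the episode at $t$.

We will often use the following \emph{Poisson comparison}. Suppose that at most $x$ packets of a stream arrive in each slot, and that each chooses a given cell with probability $p$. Except with probability $e^{-cx}$ per slot, we can add fictitious packets so that the total in each slot is Poisson with mean $2x$. The cells then have independent Poisson arrivals of mean $2xp$, and the resulting episodes contain the true ones.

If the mean weight per slot in this comparison is at most $1/4$, then $\ell(t)$ has an exponential tail. Moreover, a cell holding weight at most $h\ge2$ at time $t_0$ is \emph{settled}, except with probability $Ce^{-ch}$. By this we mean that no restarted episode at a time $t\ge t_0+3h$ contains slot $t_0-1$. Both facts follow from Chernoff's bound.

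\subsection{Constants and the Standing Assumption}\label{sec:const}
The constants of Subsection \ref{sec:amp} depend only on $\rho$ and are chosen first. We then choose $L$, $J$, $1/\lambda$, $A$ and $H$, in this order, each a sufficiently large integer, with $J\equiv H\equiv1\pmod{99}$. Finally, an integer $g$ tends to infinity. We take $1/\lambda$ and $g$ to be multiples of suitable integers, so that all numbers of banks and cells are integers. Put
\[
w=LJ,\qquad \mu=L^3J,\qquad \eta=10^{-3},\qquad T=H^{66g},\qquad \Delta=\lfloor\sqrt T\rfloor .
\]

The network will have $O(\log T)$ banks and $T^{O(1)}$ core queues, and all loads will be at most $\rho/2$. Banks are numbered $b=0,1,\dots$ in feedforward order, and each occupies a bounded number of consecutive levels. Shifts are bounded, and each route meets only a bounded range of bank numbers. Thus $\bar h$ does not depend on $g$.

We will derive a contradiction from the assumption that
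\begin{equation}\label{eq:assume}
\bE Q_j\le T^{1/4}\qquad\text{for every core queue } j .
\end{equation}
Bank $b$ is analyzed on the interval $I_b=[-T+10b\Delta,\;T-10b\Delta]$, restarting at its left end. Each bank will cost at most $4\Delta$ slots at either end, and shifts cost a bounded number, so its output is controlled on $I_{b+1}$. We suppress these intervals when they are clear.

For $b\geq1$, call a cell \emph{bad} if it holds weight more than $\Delta$ at the left end of $I_b$. By \eqref{eq:assume} and Markov's inequality, with probability $1-o(1)$,
\begin{equation}\label{eq:bad}
\text{in every bank, the fraction of bad cells is at most } T^{-1/8}.
\end{equation}
This event is determined by arrivals before real time $0$. We work on it throughout.

Statements about a bank are conditional on everything upstream and on the state at the restart. \emph{With high probability} (w.h.p.) means with probability $1-O(1/T)$, so such statements can be combined over all banks. They come from bounds of the form $Ce^{-c\Delta}$ per cell, or $Ce^{-cn}$ per slot for a bank of $n$ cells, where $c$ does not depend on $H$. Every bank after the first has at least $HgL^{-3}/\mu$ cells. For large $H$, this exceeds $3c^{-1}\log T=198c^{-1}g\log H$, so these bounds suffice.

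\subsection{Creating a Spike}\label{sec:seed}
Let $B_y=\{t\in\bZ:|t-y|\le w/100\}$. A profile $u$ has a \emph{spike at $y$} if
\begin{equation}\label{eq:spike}
|u(B_y)-\mu|\le\eta\mu,\qquad u(W\setminus B_y)\le\mu/L
\end{equation}
for every interval $W$ of $w$ slots in the range under consideration. It has a \emph{weak spike at $y$} if the second bound is required only when $W$ meets $[y-3\mu,y+3\mu]$, while $u(W)\le3\mu/4$ for all other $W$.

Bank $0$ has $k=gH/\mu$ sweep cells. Each has span $H$, one lane and $H^4$ columns, and its entry queue has level $0$. Each cell receives new probes at rate $\nu=L^{-3}$ and new controls at rate $q=H^{-100}$. The controls then leave the network, and the probes form a stream of rate $m_0=\nu k$.

Let $E_t$ be the event that each of the first $g$ cells receives exactly one control in slot $t$. These events are independent, and
\begin{equation}\label{eq:PE}
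T^{-1.52}\le\bP(E_t)=(qe^{-q})^g\le T^{-1.5}.
\end{equation}

\begin{proposition}\label{prop:seed}
Given $E_0$, with probability at least $0.98$, the probes exiting bank $0$ have, at scale $m_0$, a weak spike at $H$ on $[-T,T]$.
\end{proposition}

The proof is in Appendix \ref{app:seed}. The point is that a spike requires $g$ controls, while any fluctuation of three quarters of that size requires nearly $3g/4$ of them. Such fluctuations are therefore absent over a time much longer than $\bP(E_0)^{-1/2}$.

\subsection{Doubling the Rate}\label{sec:double}
Suppose that a stream of rate $m$ has profile $u$ at scale $m$. Set
\begin{equation}\label{eq:r}
r(t)=\frac5{4\mu}\sum_{i=0}^{w-1}\Big(1-\frac iw\Big)u(t-i),\qquad
\kappa=\frac{5(w+1)}{8\mu},\qquad n=\frac m{\kappa\lambda},\qquad \tau=\frac{2L^3}{\lambda J}.
\end{equation}
Note that $1/(2L^2)\le\kappa\le1/L^2$, and that $r\le2$ if $u$ has a weak spike.

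A \emph{doubling layer} consists of $\tau$ banks in series. Each has $n$ sweep cells of span $J$, with $A$ lanes and $A$ columns. The given stream supplies the controls. Each control first receives a shift $i\in\{0,\dots,w-1\}$ with probability proportional to $1-i/w$, so the expected number in slot $t$ becomes $\lambda n\,r(t)$. The probes are a fresh stream of rate $2m$.

Every packet visits a uniformly chosen cell in each bank. After each bank, controls are shifted by $-(J-1)$, and each probe is shifted by $-i$ with probability $\lambda$, for each $i=1,\dots,J-1$. After the last bank, the controls leave the network and the probes form the output.

\begin{proposition}\label{prop:double}
If the input of a doubling layer has a weak spike at $y$ at scale $m$, then w.h.p.\ the output has a spike at scale $2m$, at some $y'\in[y,y+w]$.
\end{proposition}

The proof uses two lemmas. The first says that, to leading order, a bank moves the probes and leaves the controls alone.

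\begin{lemma}\label{lem:bank}
Let $U\ge3$. Suppose that the numbers $X(t)$ and $Y(t)$ of controls and probes reaching a bank of the layer are at most $U\lambda n$ in every slot. If $\lambda$ and $1/A$ are small enough, given $U$ and $J$, then w.h.p.\ the numbers $X'(t)$ and $Y'(t)$ that exit satisfy
\begin{align}
X'(t+J-1)&=X(t)+O(\lambda^2n),\notag\\
Y'(t)&=Y(t)+\frac1n\sum_{i=1}^{J-1}\big[Y(t-i)X(t-J)-Y(t)X(t-i)\big]+O(\lambda^2n).\label{eq:bank}
\end{align}
The implied constants depend only on $U$, and in particular not on $J$.
\end{lemma}

A probe therefore moves approximately as the Markov chain on $\bZ$ with transition probabilities
\begin{equation}\label{eq:chain}
P(z,z+i)=\lambda\, r(z+i-J),\qquad P(z,z-i)=\lambda,\qquad 1\le i<J,
\end{equation}
and the remaining mass on $P(z,z)$. The chain drifts to the left where $r<1$ and to the right where $r>1$. A spike in $u$ creates a trap, which collects all the probes that drift into it.

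\begin{lemma}\label{lem:walk}
Let $L$ be large, $J\ge10^5$ and $\lambda\le J^{-2}$. Suppose that $u$ has a weak spike at $y$ on $\bZ$, and put $v(x)=\sum_zP^\tau(z,x)$. There is $y'\in[y,y+w]$ such that
\[
|v(B_{y'})-\mu|\le\eta\mu/2,\qquad v(W\setminus B_{y'})\le\mu/(2L)
\]
for every interval $W$ of $w$ slots.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:double}]
Extend $u$ by zero outside the current interval. This affects $v$ only within a bounded distance of its ends. Take $U=e^{6L^3}+3$. In this proof, implied constants depend only on $L$.

By Chernoff's bound, w.h.p.\ the first bank receives $\lambda n(r(t)+O(\lambda))$ controls in slot $t$, and the probes have profile $1+O(\lambda)$. As long as Lemma \ref{lem:bank} applies, the number of controls in slot $t$ at later banks is
\[
\lambda n\big(r(t)+O(\tau\lambda)\big)=\lambda n\big(r(t)+O(1/J)\big).
\]
Substitute this into \eqref{eq:bank}, and apply Chernoff's bound to the shifts of the probes. One bank and the shift after it then change a probe profile $\tilde v$ into $\tilde vP+O(\lambda)$. Here the terms of order $\lambda^2J^2$ are absorbed because $\lambda\le J^{-2}$.

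The map $\tilde v\mapsto\tilde vP$ has norm at most $1+3\lambda J$ for the supremum norm, and $(1+3\lambda J)^\tau\le e^{6L^3}$. Hence, after $i\le\tau$ banks, the probe profile is within $O(\tau\lambda)=O(1/J)$ of $\mathbf 1P^i$. For large $J$, this error is at most $1$. Since $2m=2\kappa\lambda n\le\lambda n$, the hypothesis of Lemma \ref{lem:bank} holds at each bank, by induction.

The output profile is thus within $1$ of $v$ in every slot. Since $w\le\eta\mu/2$ and $w\le\mu/(2L)$, Lemma \ref{lem:walk} gives \eqref{eq:spike}.
\end{proof}

\subsection{Enlarging the Burst}\label{sec:amp}
Choose $\alpha\le\min(\rho/8,10^{-4})$ with $1/\alpha$ an even integer, and choose $K$ with $(1+1.9\alpha)^{K-1}\ge1000$. With $C_0$ the absolute integer in Lemma \ref{lem:quiet} below, set
\[
\Lambda=(1+2.1\alpha)^K,\qquad \delta=\frac{\alpha^2}{K\Lambda},\qquad V_p=2(C_0+2)^p,\qquad R=2V_K .
\]
Choose $\epsilon\le\min\{\delta/(6\Lambda),1/(20V_K)\}$ with $1/\epsilon$ an integer, and put $f=\delta(\epsilon/K)^K/10$.

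In this subsection, time is measured from the position of the last spike. For an integer $F$, a profile $u$ is an \emph{$F$-pulse} if
\begin{itemize}
\item[(P1)] $u(t)\le2$ for $t\notin[0,F]$ in the range under consideration;
\item[(P2)] $u(W)\le1.01F+2|W|$ for every interval $W\subset[0,F]$;
\item[(P3)] $u([F-\alpha F/100,\,F])\ge0.99F$.
\end{itemize}

Let $M$ be the largest integer with $(1+2.1\alpha)^M\mu\le T/(10\Lambda)$. We use streams $P_1,\dots,P_M$. Stream $P_i$ has scale $n_i=KT(K/\epsilon)^{M-i}$, profile $u_i$, and rate at most $n_i$.

For $i<M$, stream $P_i$ supplies the controls for the $K$ \emph{gates} of stage $i$. A gate is a bank of $n_i/K$ single queues. One gate of the stage is \emph{short} and has parameter $\alpha'=2\alpha$. The others are \emph{long} and have $\alpha'=3\alpha$. A packet of $P_i$ visits at most one of these queues, choosing each with probability $\alpha'/n_i$, and then leaves the network.

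The streams $P_1,\dots,P_K$ are defined in the next subsection. For $i\ge K$, stream $P_{i+1}$ enters as a fresh stream of rate $n_{i+1}$. As probes, its packets pass through one long gate in each of the stages $i-K+1,\dots,i-1$, and then through the short gate of stage $i$. They choose a uniform queue in each gate. They then receive a uniform shift from $\{0,\dots,R-1\}$, after which the profile is $u_{i+1}$.

No two probe streams use the same gate. The rate $\epsilon'$ of probes at each queue of a gate in use lies in $[(\epsilon/K)^K,\epsilon]$. The loads are therefore at most $3\alpha+\epsilon\le\rho/2$.

\begin{lemma}\label{lem:quiet}
There are an absolute integer $C_0$, and $h_0$ depending only on $\rho$, such that the following holds. Suppose that, in slots $t_0,\dots,t_1$ of a gate, the control profile is at most $2$ and the probe profile $v$ is at most $V_p$, where $p\le K$. Suppose that, at time $t_0$, all but a fraction $f'\le4f$ of the queues hold at most $h$ packets, where $h\ge h_0$. Then, w.h.p., for every integer $t\in[t_0+3h+1,t_1+1]$:

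i) all but a fraction $f'+2f$ of the queues hold at most $h_0$ packets at time $t$;

ii) for every interval $W$ beginning at $t$, the profile $v'$ of exiting probes satisfies
\begin{equation}\label{eq:quiet}
v'(W)\le v(W)+C_0V_p+\delta|W| .
\end{equation}
\end{lemma}

\begin{proposition}\label{prop:amp}
Suppose that $u_i$ is an $F_i$-pulse for $i\le K$, where $F_K\le\mu$ and $F_1$ is large enough in terms of $\rho$, and that
\begin{equation}\label{eq:ratio}
1+1.9\alpha\le F_{i+1}/F_i\le1+2.1\alpha
\end{equation}
for $i<K$. Then, with probability at least $0.98$, there are $F_{K+1},\dots,F_M$ such that every $u_i$ is an $F_i$-pulse and \eqref{eq:ratio} holds for all $i<M$.
\end{proposition}

\begin{proof}
We argue by induction on the stages. Fix $i\ge K$, and follow $P_{i+1}$ through its gates. Put
\[
F_*=F_{i-K+1},\qquad D=\delta F_* .
\]
By \eqref{eq:ratio}, the stages $l$ that this stream visits satisfy $F_*\le F_l\le\Lambda F_*$, and $F_i\ge1000F_*$. In particular, $D\le\alpha^2F_l/K$. We may assume that $D\ge\max(h_0,10)$. Let $v_p$ be the profile of the stream after $p$ gates. W.h.p., $|v_0(t)-1|\le\delta$ in every slot.

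\emph{The fluid backlog.} For the gate at stage $l$, define
\[
z(t)=\max_{0\le s\le t}\big(\alpha'u_l([s,t])-(t-s+1)\big)^+,\qquad z_l=z(F_l),\qquad e_l=F_l+\frac{z_l}{1-2\alpha'} .
\]
By (P2) and (P3), $z_l/(\alpha F_l)$ lies in $[1.96,2.02]$ for a short gate and in $[2.95,3.03]$ for a long gate. By (P1), for $t\ge F_l$,
\begin{equation}\label{eq:fluid}
F_l+z_l\le t+z(t)\le\max(t,e_l).
\end{equation}
For $l<i$, the bounds on $z_l$ and \eqref{eq:ratio} give
\begin{equation}\label{eq:overlap}
F_{l+1}+1<F_l+z_l-D,\qquad e_l+10D\le(1+1.2\alpha)F_{l+1}<e_{l+1}.
\end{equation}
Thus each long gate releases its probes while the next gate is draining.

\emph{One gate.} Suppose that the gate at stage $l$ is the $(p+1)$st on the route. We claim that \eqref{eq:quiet} holds, with $v=v_p$ and $v'=v_{p+1}$, whenever $W$ begins at a time $t\le0$ or $t\ge e_l+10D$. By the claim for the earlier gates and \eqref{eq:overlap},
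\[
v_p(t)\le V_p\quad\text{for }t\le0\text{ and for }t\ge e_l,\qquad\qquad v_p([0,2\Lambda F_*])\le3\Lambda F_* .
\]
Apply Lemma \ref{lem:quiet} to the negative slots, using \eqref{eq:bad} and $h=\Delta$. This proves the claim for $t\le0$. It also shows that all but a fraction $3f$ of the queues hold at most $D$ packets at time $0$.

\emph{Mark} the probes that enter the network in slots $(F_*,\Lambda F_*]$. A probe loses its mark when it visits a queue that is not typical. Here a queue is \emph{typical} if
\begin{itemize}
\item[a)] it holds at most $D$ packets at time $0$;
\item[b)] its number of arrivals in each interval $W\subset[0,2\Lambda F_*]$ is within $D$ of $\alpha'u_l(W)$;
\item[c)] it receives at least $1-\delta$ times its expected share of the marked probes.
\end{itemize}
The probes contribute at most $3\epsilon\Lambda F_*\le D/2$ to the mean in b), and the total variance is $O(F_*)$. So b) fails with probability $O(1/F_*)$, by Kolmogorov's maximal inequality. At least $F_*n_{i+1}$ probes are still marked, by the count below, so c) fails with probability $O(1/F_*)$, by Chebyshev's inequality. By Markov's inequality, all but a fraction $4f\le\delta$ of the queues are typical, except with probability $O(1/F_*)$. The implied constants depend only on $\rho$.

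Each gate then removes at most a fraction $2\delta$ of the marks. Hence at most $3\alpha^2F_*n_{i+1}$ marks are removed by all $K$ gates.

For $t\le2\Lambda F_*$, the unfinished work of a typical queue at the end of slot $t$ lies between $z(t)-D$ and $z(t)+2D+1$. By \eqref{eq:fluid}, a probe that reaches such a queue in a slot $t\in(F_l,2\Lambda F_*]$ exits at a time in
\begin{equation}\label{eq:exit}
\big[\,F_l+z_l-D,\ \max(t,e_l)+3D\,\big].
\end{equation}
Moreover, a typical queue holds at most $3D$ packets at time $\lceil e_l\rceil+1$. Applying Lemma \ref{lem:quiet} from that time, with $f'=4f$ and $h=\lceil3D\rceil$, proves the claim for $t\ge e_l+10D$.

\emph{The new pulse.} Put $F_{i+1}=\lceil e_i+10D\rceil+R$. Since $e_i-F_i-z_i\le9\alpha^2F_i$, this satisfies \eqref{eq:ratio}. Summing the claim over the $K$ gates gives
\[
v_K(W)\le(1+(K+1)\delta)|W|+V_K
\]
whenever $W$ begins at a time $t\le0$ or $t\ge e_i+10D$. Taking $W=[-R,F_{i+1}]$ gives (P2). Taking $|W|=R$ shows that the mean of $u_{i+1}(t)$ over the final shifts is at most $1.6$ for $t\notin[0,F_{i+1}]$. Hence (P1) holds w.h.p.

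At least $0.998F_in_{i+1}$ probes enter in slots $(F_*,F_i]$ and keep their marks. By \eqref{eq:exit} and \eqref{eq:overlap}, each of them reaches the gate of stage $l$ in a slot after $F_l$, and before time
\[
(1+1.2\alpha)F_i+3KD<e_i .
\]
They therefore exit the short gate during $[F_i+z_i-D,\,e_i+3D]$. After the final shift, they lie in an interval that ends at $F_{i+1}$ and has length at most $21\alpha^2F_i\le\alpha F_{i+1}/100$. Since $0.998F_i\ge0.99F_{i+1}$, (P3) follows.

The events used at stage $l$ involve only $F_*$, $u_l$, $v_p$ and the marks, all of which are determined upstream. The total failure probability is thus at most $\sum_iO(1/F_i)+o(1)=O(1/F_1)+o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Follow bank $0$ by doubling layers, until the output has rate $m_*\ge2n_1$. Since $n_1=T^{O(1)}$, this takes $O(\log T)$ layers. Condition on $E_0$, which does not affect the probability of \eqref{eq:bad}. By Propositions \ref{prop:seed} and \ref{prop:double}, with probability at least $0.97$, the last output has a spike at some $y$ with $0\le y\le H+O(\log T)$. Take $y$ as the origin.

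For $i\le K$, let $F_i=\lfloor(1+2\alpha)^{i-K}\mu/L\rfloor$. Each packet of the last output joins $P_i$ with probability $F_in_i/(\mu m_*)$, and leaves the network if it joins none of these streams. A packet joining $P_i$ receives a uniform shift from $\{F_i-2w+1,\dots,F_i-w\}$. The rate of $P_i$ is then at most $n_i$.

By \eqref{eq:spike}, w.h.p.\ the packets from $B_0$ contribute between $(1-2\eta)F_i$ and $(1+2\eta)F_i$ to $u_i$, all within $[F_i-3w,F_i]$. The other packets contribute at most $1$ per slot in mean, and so at most $2$ per slot w.h.p. We have $F_i\ge Lw/(2\Lambda)$. Hence, for large $L$, each $u_i$ is an $F_i$-pulse and the hypotheses of Proposition \ref{prop:amp} hold.

So, with conditional probability at least $0.9$, $u_M$ is an $F$-pulse with $F\le T/10$. Moreover, $F\ge T^{0.9}$ for large $g$, because
\[
\frac{\log(1+1.9\alpha)}{\log(1+2.1\alpha)}\ge\frac{19}{21}>0.9 .
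\]

Send each packet of $P_M$ to a uniformly chosen queue in a last bank of $n_M/(2\alpha)$ single queues. Let $\bar Q(t)$ be the average queue length in this bank. By (P3), the average unfinished work there at the end of slot $F$ is at least
\[
1.98\alpha F-\alpha F/100-1\ge\alpha F ,
\]
and it decreases at rate at most $1$. Returning to the original origin of time, we obtain
\begin{equation}\label{eq:area}
\sum_{t=0}^T\bar Q(t)\ge\frac{(\alpha F)^2}5\ge\frac{\alpha^2}5\,T^{1.8}.
\end{equation}

Let $E^*_t$ be the event that $E_t$ occurs and that no $E_s$ with $0<|s-t|\le T$ occurs. By \eqref{eq:PE}, $\bP(E_0^*\mid E_0)\to1$. The events $E^*_{-t}$, $0\le t\le T$, are disjoint. Stationarity, \eqref{eq:PE} and \eqref{eq:area} therefore give
\[
\bE\bar Q(0)\ge\sum_{t=0}^T\bE\big[\bar Q(0);E^*_{-t}\big]=\bE\Big[\sum_{t=0}^T\bar Q(t);\,E_0^*\Big]\ge\frac{\alpha^2}{10}\,T^{0.28}.
\]
For large $g$, this contradicts \eqref{eq:assume}. Hence some core queue $j$ has $\bE Q_j>T^{1/4}$.

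It remains to check the properties listed in Subsection \ref{sec:const}. Loads are at most $\nu H^{-4}+q$ in bank $0$, at most $3\kappa\lambda$ in the doubling layers, and at most $4\alpha$ thereafter. A line has no more load than the queue that feeds it. Each packet is a probe in bank $0$, in one doubling layer, or in $K$ consecutive stages, or else is a control in bank $0$. A former probe then visits at most one further layer, stage or bank before leaving. So $\bar h$, and with it the route length, is bounded independently of $g$. The number of queues satisfies $T\le N\le T^{C}$, with $C$ independent of $g$.

Finally, add a route of rate $\rho/2$ that consists of $j$ alone. The network is feedforward, so the other arrivals at $j$ are unchanged, and the workload at $j$ can only increase. Arrivals on the new route are independent of the past. Their mean delay is therefore at least $T^{1/4}-2$, which exceeds $N^\gamma$ for $\gamma=1/(5C)$ and large $g$. \qed

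\appendix

\section{Lemmas from Subsection \ref{sec:cells}}

\begin{proof}[Proof of Lemma \ref{lem:sweep}]
Let the control arrive at time $x$. Unless it is delayed, it crosses the $i$th row of its lane at time $x_i=x+(i-1)\varsigma$, and $x_{J'}+1=x+J$. Probes in different columns share no queue. A probe arriving at a time $z\le x-1$ or $z\ge x+J$ does not interact with the control.

Suppose that $x<z<x+J$, and let $i$ be the first row with $z<x_i+1$. Then $z>x_i$ in (C). In (S), we have $z\ge x_i$, and the control wins ties. In both cases, the control is served first, and the probe begins service at $x_i+1$. This time equals $x_{i+1}+0.01$ in (C) and $x_{i+1}$ in (S). The same thing therefore happens in every remaining row, and the probe exits at $x+J$. The control is not delayed. This proves i).

The remaining case is $x-1<z\le x$. If the control is served first in row $1$, the probe is swept as above. Otherwise, the probe delays the control once, by at most $1$, and stays ahead of it. This proves ii).
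\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:episode}]
The weight equals $\ell(t)$, since otherwise $\ell(t)+1$ would also qualify.

Divide the passage of each packet into \emph{legs}. A control in a sweep cell has one leg for each row of its lane, and any other packet has a single leg. A leg is completed when its last service begins. We claim that if the cell is not idle at time $x$, then some leg is completed in $(x-1,x]$.

This is clear if a control is moving between rows. Otherwise, some service began in $(x-1,x]$. Consider such a service at the highest possible level. If it did not complete a leg, its packet immediately reached a queue of higher level. Some service would then begin at that queue in $(x-1,x]$, a contradiction. This proves the claim.

Write $\ell=\ell(t)$, and suppose that the cell is not idle just before time $t-\ell$. Its current non-idle period began in some slot $t-\ell-1-\ell'$, with $\ell'\ge0$, and has lasted longer than $\ell'$. By the claim, this period is covered by unit intervals that begin at completions of legs. Hence weight at least $\ell'+1$ arrived during it. Then $\ell+\ell'+1$ qualifies in the definition of $\ell(t)$, a contradiction.

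After a restart, the only new case is that the non-idle period extends back to $t_0$. Legs completed before $t_0$ cover at most one unit of time after $t_0$. The extra weight $2$ in slot $t_0-1$ then gives the same contradiction.
\end{proof}

\section{Proof of Proposition \ref{prop:seed}}\label{app:seed}

\emph{Fluctuations without conditioning.}
Fix an interval $W$ of $w$ slots and one cell. Let $S$ be the number of probes in the episode at the slot preceding $W$. Let $\Gamma(W)$ be $S$ plus the number of probes arriving in $W$. By Lemma \ref{lem:episode}, at most $\Gamma(W)$ probes exit in $W$.

Let $S_\ell$ and $N_\ell$ count the probes and controls in the $\ell+1$ slots before $W$. Write $H'=1+(H-1)/\varsigma\le H/0.99$, and put
\[
\beta=1.02\nu,\qquad \theta=\frac{96\log H}{\beta H'} .
\]
Then $\theta$ is small, $qe^{\theta\beta H'}=H^{-4}$, and $\theta\nu H\ge93\log H$.

If the episode has weight $\ell$, then $S=S_\ell$ and $S_\ell+H'N_\ell=\ell$. Hence $S=(1+\beta)S_\ell+\beta H'N_\ell-\beta\ell$. Separating the cases $N_\ell=0$ and $N_\ell\ge1$, we find
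\begin{align*}
\bE e^{\theta S}-1&\le\sum_{\ell\ge1}(e^{\theta\ell}-1)\,\bP(S_\ell\ge\ell)+\sum_{\ell\ge1}e^{-\theta\beta\ell}\;\bE e^{\theta(1+\beta)S_\ell}\;\bE\big[e^{\theta\beta H'N_\ell};N_\ell\ge1\big]\\
&\le\sum_{\ell\ge1}(e^{\theta\ell}-1)(2e\nu)^\ell+\sum_{\ell\ge1}e^{-1.02\theta\nu\ell}\,e^{1.01\theta\nu(\ell+1)}\,(\ell+1)H^{-4}e^{(\ell+1)H^{-4}} .
\end{align*}
The first sum is at most $C\theta\nu$, with $C$ absolute. The second is at most $CH^{-4}(\theta\nu)^{-2}\le\theta\nu$. Consequently, $\log\bE e^{\theta\Gamma(W)}\le3\theta\nu w$.

The $k$ cells are independent, and $k=gH/\mu$. So, for $x\ge3w$,
\[
\bP\Big(\sum_{\rm cells}\Gamma(W)\ge xm_0\Big)\le e^{-\theta\nu k(x-3w)}\le H^{-93g(x-3w)/\mu}.
\]
For $x=0.74\mu$, this is at most $H^{-67g}=o(1/T)$. For $x=\mu/(2L)$, it tends to $0$ with $g$. Hence, with probability $1-o(1)$,
\begin{equation}\label{eq:Gamma}
\frac1{m_0}\sum_{\rm cells}\Gamma(W)\le
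\begin{cases}
0.74\mu&\text{for all }W\subset[-T,T],\\
\mu/(2L)&\text{for all }W\text{ meeting }[H-3\mu,H+3\mu].
\end{cases}
\end{equation}

Now condition on $E_0$, and call the $g$ controls that it prescribes \emph{special}. The other arrivals can be realized as a subset of unconditioned arrivals, and $\Gamma$ is increasing in the arrivals. So \eqref{eq:Gamma} remains valid when $\Gamma$ is computed without the special controls.

\emph{The cells with special controls.}
In such a cell, let $\ell_*\ge4H$ be the least integer such that every episode containing slot $0$ lies in $[-\ell_*,\ell_*]$. Let $Z$ be the number of probes arriving in $[-\ell_*,\ell_*]$.

An episode of weight $\ell>4H$ contains at least $\ell/4$ probes or at least $\ell/(4H)$ non-special controls. The probability that such an episode contains slot $0$ is therefore at most
\[
(\ell+1)\big(e^{-c\ell}+(CqH)^{\ell/(4H)}\big).
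\]
It follows that $\sum_{\ell>4H}\ell^2\,\bP(\ell_*=\ell)^{1/2}\to0$ as $H\to\infty$. By the Cauchy--Schwarz inequality, $\bE Z^2\le(10\nu H)^2$ for large $H$.

Call the cell \emph{tidy} if $\ell_*=4H$ and, in slots $[-4H,4H]$, no other control arrives, the probes use distinct columns, and no probe arrives in slot $-1$ or $0$. There are $H^4$ columns, so the cell fails to be tidy with probability at most $4\nu$ for large $H$. Hence $\bE[Z;\text{not tidy}]\le20\nu^{3/2}H$.

Note that $\nu Hg=\mu m_0$. By Markov's inequality, with probability at least $0.99$,
\begin{equation}\label{eq:untidy}
\sum_{\text{cells not tidy}}Z\le2000\sqrt\nu\,\mu m_0\le\frac{\mu m_0}{4L},
\end{equation}
where the sum is over the first $g$ cells and $L$ is large.

By Lemmas \ref{lem:sweep} and \ref{lem:episode}, the probes reaching a tidy cell in slots $1,\dots,H-1$ all exit in slot $H$. Call them \emph{swept}. The first $g$ cells receive a Poisson number of probes in those slots, with mean $\mu m_0(1-1/H)$. By \eqref{eq:untidy}, the number of swept probes is within $\eta\mu m_0/2$ of $\mu m_0$, except on a further event of probability $o(1)$.

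Finally, consider the probes that exit one of these cells during $W$ and are not swept. If the episode just before $W$ does not contain slot $0$, it is unaffected by the special control, and there are at most $\Gamma(W)$ such probes. If it contains slot $0$ and the cell is tidy, every such probe arrived during $W$. In the remaining case, there are at most $\Gamma(W)+Z$ of them. By \eqref{eq:Gamma} and \eqref{eq:untidy}, the probes that are not swept satisfy the required bounds $3\mu/4$ and $\mu/L$. Since $\mu/L\le\eta\mu/2$, the profile has a weak spike at $H$. \qed

\section{Lemmas from Subsection \ref{sec:double}}

\begin{proof}[Proof of Lemma \ref{lem:bank}]
In each cell, let $\zeta(t)$ be the number of probes arriving in slot $t$. Let $\xi(t)$ be the indicator that a control arrives in slot $t$. We compare the number of controls exiting in slot $t$ with the number arriving in slot $t-J+1$. We compare the number of probes exiting in slot $t$ with
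\begin{equation}\label{eq:ideal}
\zeta(t)+\sum_{i=1}^{J-1}\big[\zeta(t-i)\xi(t-J)-\zeta(t)\xi(t-i)\big].
\end{equation}

A bad cell emits at most $2A$ packets per slot. By \eqref{eq:bad} and Chernoff's bound, w.h.p.\ the bad cells receive at most $\lambda^2n/J^2$ packets in each slot. They therefore contribute $O(\lambda^2n)$ to each quantity above. In the Poisson comparison, all other cells are settled w.h.p.

Consider a settled cell, and let $e$ be the number of packets in its episode at $t$. Every packet that contributes to the quantities being compared belongs to this episode, because a control has weight $J'\ge J$. So the discrepancy is at most $(2J+1)e$.

Suppose that $e\le2$, and that the episode does not consist of two controls in one lane or two probes in one column. By Lemmas \ref{lem:sweep} and \ref{lem:episode}, the discrepancy is then zero, unless there is a contact pair whose control arrives in slot $t$, $t-J+1$ or $t-J$. In that case it is at most $1$. Thus the discrepancy is bounded by
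\[
G=(2J+1)\,e\,\mathbf 1\{e\ge3,\text{ or a lane or column is shared}\}+\mathbf 1\{\text{there is such a contact pair}\}.
\]
This is an increasing function of the arrivals. In the Poisson comparison, the variables $G$ are independent over cells, and $\bP(e=i)\le(C'\lambda)^i$, where $C'$ depends on $U$ and $J$. Hence $G$ has an exponential tail, and
\[
\bE G\le C''(\lambda^3+\lambda^2/A)+24U^2\lambda^2\le25U^2\lambda^2
\]
for small $\lambda$ and $1/A$, with $C''$ depending on $U$ and $J$. By Cram\'er's bound, $\sum G\le50U^2\lambda^2n$ w.h.p.

It remains to sum \eqref{eq:ideal} over the cells. The number of controls that enter a cell already chosen by another control in the same slot is dominated by a binomial variable with mean at most $U^2\lambda^2n$. So $\sum\xi(t)=X(t)+O(\lambda^2n)$ w.h.p. Given the choices of the controls, $\sum\zeta(s)\xi(t)$ is binomial with mean $Y(s)X(t)/n+O(\lambda^3n)$. W.h.p., it is within $\lambda^2n/J$ of its mean. There are fewer than $2J$ such terms and $\lambda J\le1$, so \eqref{eq:bank} follows.
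\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:walk}]
All constants in this proof are absolute. Start one walker at every site, so that $v$ is the expected occupation after $\tau$ steps. Measure time in units of $1/(\lambda J)$ steps. The walkers then run for time $2L^3$, and jump at a rate between $1/2$ and $3$.

\emph{The environment.}
The part of $u$ outside $B_y$ contributes $O(1/L)$ to $r(t)$ for $|t-y|\le3\mu$. Also, $r(t)\le15/16$ for $t\notin[y-0.01w,\,y+1.01w]$. The contribution of $B_y$ is non-increasing for $t\ge y+0.01w$. On $[y+0.01w,\,y+0.99w]$ it is affine, with slope $-5u(B_y)/(4\mu w)$, and it crosses $1$ at a point of $[y+0.18w,\,y+0.22w]$. Let $y'$ be the nearest integer to that point. For large $L$,
\begin{equation}\label{eq:drift}
\begin{aligned}
r(t)&\le1-1/400&&\text{for }t\ge y'+w/400-J,\\
r(t)&\ge1+1/400&&\text{for }y'-w/10-J\le t\le y'-w/400 .
\end{aligned}
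\end{equation}
At a site from which all rightward jumps have $r\le1-1/400$, a Taylor expansion shows that one step multiplies the mean of $e^{cz/J}$ by at most $1-c'\lambda J$, for suitable $c,c'>0$. The same holds for $e^{-cz/J}$ where all these jumps have $r\ge1+1/400$. We refer to these as the supermartingale bounds.

\emph{Walkers away from the trap.}
Let $\mathcal Z=[y-w,y+2w]$. Walkers that have not yet visited $\mathcal Z$ move according to the chain $\tilde P$ obtained by replacing $r$ with $\min(r,15/16)$. We claim that their expected number at any site and any time is at most $C$.

Let $\pi(x)$ be the expected number of steps that $\tilde P$ spends at $x$, when started from a site $z_0>x$. By the supermartingale bound, the expected number of jumps made from within distance $J$ of $x$ is at most $C$. Each of them lands at $x$ with probability at most $2/J$. On the other hand, the chain tends to $-\infty$, and so visits $(x,x+J)$. Its next jump then lands at $x$ with probability at least $1/(2J)$. Since each stay lasts a time of order $1$,
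\[
c\le\lambda J^2\pi(x)\le C\qquad\text{for all }x<z_0 .
\]
Moreover, $\pi\tilde P\le\pi$. Taking $z_0>x+\tau J$ gives $\sum_z\tilde P^i(z,x)\le C$ for $i\le\tau$, which proves the claim.

\emph{Walkers that reach the trap.}
A walker starting at distance $x$ to the left of $\mathcal Z$ visits it with probability at most $e^{-cx/J}$. So the walkers that start in $\mathcal Z$, or enter it from the left, have expected number $O(w)$. By the claim, first entries from the right occur at rate $O(J)$. For any constant $C_1$, those occurring in the last $C_1L$ units of time also have expected number $O(w)$.

Consider a walker that enters from the right before then. By \eqref{eq:drift} and the supermartingale bound, it reaches $\{z:|z-y'|\le w/400\}$ within time $C_1L$, except with probability $e^{-L}$, if $C_1$ is large enough. Each later excursion from this interval leaves $B_{y'}$ with probability at most $e^{-cL}$. There are $O(L^3)$ excursions in expectation. The walker therefore ends in $B_{y'}$, except with probability $O(L^3e^{-cL})$.

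We now count the entries from the right. By time $2L^3$, the total length of the leftward jumps of a walker has mean $\mu(1-1/J)$ and standard deviation $O(\mu L^{-3/2})$. Hence the expected number of entries is at most
\[
(1+\eta/4)\mu+O(\mu L^{-3/2}).
\]
While a walker is to the right of $\mathcal Z$ and within $3\mu$ of $y$, the total length of its rightward jumps has mean $O(\mu/L)$. By the inequalities of Markov and Chebyshev, a walker starting to the right of $\mathcal Z$, within distance $(1-\eta/4)\mu$, therefore enters before time $2L^3-C_1L$ with probability $1-O(1/L)$.

Combining these estimates gives
\[
|v(B_{y'})-\mu|\le\eta\mu/4+O(\mu/L),\qquad v(W\setminus B_{y'})=O(w)+O(\mu L^3e^{-cL}).
\]
Since $\mu/L=Lw$, the lemma follows for large $L$.
\end{proof}

\section{Proof of Lemma \ref{lem:quiet}}

In the Poisson comparison, each queue receives controls at rate at most $12\alpha$ and probes at rate $2\epsilon'V_p\le1/10$. The total is less than $1/4$. Choose $h_0$ so large that a queue starting with at most $h$ packets fails to be settled with probability at most $f/2$, and that an episode contains more than $h_0$ packets with probability at most $f/2$.

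Call a queue \emph{good} if it starts with at most $h$ packets and is settled. By independence and Chernoff's bound, w.h.p.\ all but a fraction $f'+f$ of the queues are good. At a time $t$ in the stated range, every packet in a good queue belongs to the comparison episode at $t-1$. A second application of Chernoff's bound gives i).

A probe added in slot $t-1-i$ belongs to the episode at $t-1$ with probability at most $Ce^{-ci}$, where the constants are absolute. By the Palm formula for Poisson arrivals, the expected number of probes in that episode is at most $C_0\epsilon'V_p/2$, for an absolute integer $C_0$. This number has an exponential tail. By Cram\'er's bound, w.h.p.\ the good queues together hold at most $C_0V_pn$ probes at time $t$, where $n$ is the scale of the probe stream.

A probe that exits a good queue during $W$ was either present at time $t$ or arrived during $W$. There are at most $5fn/\epsilon'\le\delta n$ other queues, and each emits at most one packet per slot. This proves \eqref{eq:quiet}. \qed

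\end{document}
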